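\documentclass[aps,pra,reprint,floatfix]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newenvironment{proof}[1][\textit{Proof.}]{\begin{trivlist}
\item[\hskip \labelsep {#1}]}{\hfill$\Box$\end{trivlist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Universal tunneling bounds and the one-dimensional $s$-$p$ superlattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tight binding models generated by one-dimensional optical lattices are examined at arbitrary lattice depth. We prove that, for any periodic potential, the tunneling amplitudes of an isolated band, or of a group of touching bands, obey $|J_m|\le J_1/m^2$. The constant is optimal. For the resonant $s$-$p$ superlattice we also control the maximally localized Wannier functions, and show that their next-nearest neighbor tunneling is less than $8/17$ of the nearest neighbor one at every depth. The Majumdar-Ghosh ratio $1/2$ is therefore excluded in both settings. Away from the resonance we obtain a bound for an explicit two-band basis.
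\end{abstract}

\maketitle

\section{Introduction}

Optical lattices allow one to build Hubbard-type models out of cold atoms \cite{Jaksch}. Superlattices enlarge the set of accessible models, for instance by bringing orbitals of different parity into resonance \cite{Wirth}. A much studied target is the chain with nearest and next-nearest neighbor tunnelings $J_1$ and $J_2$. It has a dimerized phase of the Majumdar-Ghosh type around $|J_2|=J_1/2$ \cite{MG,Mishra,Dhar}. The amplitudes, however, are matrix elements between Wannier functions, and one may ask which values a potential can give them.

Ganczarek, Modugno, Pettini and Zakrzewski \cite{GMPZ} studied this question for a superlattice with resonant $s$ and $p$ orbitals. They located the resonance by a harmonic approximation and numerics, and proposed analytic Wannier functions for it. At a depth of 32 recoil energies they found these functions close to the maximally localized Wannier functions (MLWFs) \cite{MV,MP}. They also found that nearest neighbor tunneling dominates, and concluded that the Majumdar-Ghosh region cannot be reached.

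Their resonance condition is in fact exact, by the theory of the Whittaker-Hill equation \cite{MW,DM,HV}, which was applied to optical superlattices in Ref.~\cite{Mirahmadi}. Less is known about the amplitudes. For double wells they are usually computed numerically \cite{MP,Review}. The general results we know of describe their decay at large distance, $|J_m|\sim m^{-3/2}e^{-hm}$ \cite{Kohn,He}, or bound the group velocity \cite{Geller}. Neither controls $J_2/J_1$, and the monotonicity of one-dimensional bands gives only $|J_2|\le J_1$.

Here we prove bounds that hold at every depth. In Sec.~\ref{general} we show that $|J_m|\le J_1/m^2$ for an isolated band, or a group of touching bands, of \emph{any} periodic potential. This covers the analytic basis of Ref.~\cite{GMPZ} and places the limit on $|J_2|/J_1$ at half the Majumdar-Ghosh value. In Sec.~\ref{resonance} we treat the MLWFs along the whole $s$-$p$ resonance line. In Sec.~\ref{away} we extend the first bound to two bands separated by a gap.

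\section{Model}
\label{model}

We consider the single-particle Hamiltonian
\begin{equation}
H_0=-\frac{d^2}{dx^2}+V(x),
\end{equation}
where $V$ is real, bounded and has period $d$. The $s$-$p$ superlattice is, in recoil units, the case $d=\pi$ with
\begin{equation}
V(x)=V_0\left[\sin^2x+\epsilon\sin^2 2x\right],\qquad V_0>0.
\label{pot}
\end{equation}

Bands are numbered from $n=1$, and gap $n$ lies above band $n$. Let $e^{iK}$ be the Bloch factor over one period. We use the standard description of $K$ at complex energy \cite{MO,Korotyaev}. The function $K(E)$ maps the half plane $\im E>0$ conformally onto the quadrant $\re K>0$, $\im K>0$, cut along the segments $[n\pi,n\pi+ih_n]$, $n\ge1$. Its inverse $E(K)$ is $O(1+|K|^2)$. It is continuous up to the boundary, the two sides of each cut being distinguished, and it is real there. On $[(n-1)\pi,n\pi]$ it increases through band $n$. The height $h_n$ vanishes exactly when gap $n$ is closed, and otherwise locates Kohn's branch point \cite{Kohn}. We set $h_0=\infty$ and
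\begin{equation}
y_n(\kappa)=\im E(n\pi+i\kappa).
\end{equation}
This function is zero for $\kappa\le h_n$ and positive for $\kappa>h_n$.

Take $N=b-a$ consecutive bands $a+1,\dots,b$, and suppose that the gaps between them are closed. For $N=1$ this is no restriction. The bands unfold into the single dispersion relation
\begin{equation}
\mathcal E(\theta)=E(a\pi+N|\theta|),\qquad |\theta|\le\pi .
\end{equation}
Let $\Psi_\theta$ be the Bloch function with this energy and with Bloch factor $(-1)^ae^{iN\theta}$, normalized on one cell. The Wannier functions
\begin{equation}
W_j=\frac{\sqrt N}{2\pi}\int_{-\pi}^{\pi}d\theta\,e^{-ij\theta}\Psi_\theta
\end{equation}
form an orthonormal basis of the $N$ bands, with $W_{j+N}(x)=(-1)^aW_j(x-d)$. In this basis $H_0$ is a uniform chain with amplitudes
\begin{equation}
J_m=-\langle W_j|H_0|W_{j+m}\rangle
=-\frac1\pi\int_0^\pi\! d\theta\,\mathcal E(\theta)\cos m\theta .
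\label{Jm}
\end{equation}
The phases of the $\Psi_\theta$ affect the localization of $W_j$, but not $J_m$. For $N=1$ the $J_m$ are the usual single-band amplitudes, up to the gauge factor $(-1)^{am}$.

The $s$-$p$ resonance is the case $a=1$, $N=2$. Let $E_n(k)$ be the bands of (\ref{pot}), with $|k|\le1$, and define for $0\le k\le1$
\begin{equation}
\bar E=\tfrac12(E_3+E_2),\qquad f=\tfrac12(E_3-E_2).
\end{equation}
Since $E_{2,3}(k)=\mathcal E(\pi/2\mp\pi k/2)$, we have
\begin{gather}
J_1=\int_0^1\!dk\,f\sin\frac{\pi k}2,\qquad
J_2=\int_0^1\!dk\,\bar E\cos\pi k,\label{J12}\\
f(k)=2\sum_{m\ \mathrm{odd}}J_m\sin\frac{m\pi}2\,\sin\frac{m\pi k}2 .\label{fseries}
\end{gather}
Thus the analytic amplitudes of Ref.~\cite{GMPZ} are $J_r=-J_l=J_1$ and $J_s=J_p=-J_2$.

\section{A general bound}
\label{general}

Put $w(t)=(1+t)e^{-t}$, which decreases from $w(0)=1$.

\begin{thm}\label{t1}
For any periodic potential and any group of bands as above, $J_m>0$ for all odd $m$. If $a=0$, then $J_m<0$ for all even $m\ge 2$. With $\eta=\min(h_a,h_b)/N$, for every odd $l\ge1$ and every $m>l$,
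\begin{equation}
m^2|J_m|\le\frac{w(m\eta)}{w(l\eta)}\,l^2J_l .
\label{main}
\end{equation}
In particular,
\begin{equation}
|J_m|\le J_1/m^2 .
\label{law}
\end{equation}
\end{thm}

The lowest band of $V=0$ has $J_m=2(-1)^{m+1}/(md)^2$, so (\ref{law}) is optimal for every $m$. Weak sinusoidal lattices, whose lowest band is isolated, come arbitrarily close to equality, because a band moves by at most $\sup|V|$.

The proof rests on a monotonicity property of the complex band structure. We derive it from the identities of Johnson and Moser \cite{JM}, combined in a way familiar from the work of Kotani and of Deift and Simon \cite{Kotani,DS}.

\begin{lem}\label{l1}
For every $n$, $y_n(\kappa)/\kappa$ is nondecreasing.
\end{lem}

\begin{proof}
Let $y=\im E>0$ and $\kappa=\im K$. Let $\psi_\pm$ be the solutions with Bloch factors $e^{\pm iK}$, and put $r_\pm=\pm\psi_\pm'/\psi_\pm$. From $[\im(\psi^*\psi')]'=-y|\psi|^2$ and the decay of $\psi_\pm$ at $\pm\infty$, these solutions have no zeros and $\im r_\pm>0$. The $r_\pm$ are periodic and satisfy
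\begin{equation}
\pm r_\pm'+r_\pm^2=V-E,\qquad \int r_\pm=iK\pmod{2\pi i},
\label{ric}
\end{equation}
where all integrals in this proof run over one period. Divide the imaginary part of the Riccati equation by $\im r_\pm$ and integrate. This gives
\begin{equation}
\int\frac1{\im r_\pm}=\frac{2\kappa}{y}.
\label{kot}
\end{equation}
Let $G=-1/(r_++r_-)$, and denote $\partial/\partial E$ by a dot. Equation (\ref{ric}) implies
\[
\left(\frac{\dot r_+-\dot r_-}{r_++r_-}\right)'=2G-\dot r_+-\dot r_- .
\]
Hence $i\dot K=\int G$, and so $\re\dot K=\int\im G$. Moreover
\[
\frac{|G|^2}{\im G}=\frac1{\im(r_++r_-)}\le\frac14\left(\frac1{\im r_+}+\frac1{\im r_-}\right).
\]
The Cauchy-Schwarz inequality and (\ref{kot}) now yield
\[
|\dot K|^2\le\int\im G\int\frac{|G|^2}{\im G}\le\frac\kappa y\,\re\dot K .
\]
At fixed $\re K$ we have $\partial y/\partial\kappa=\re(1/\dot K)\ge y/\kappa$. Thus $y_n/\kappa$ is nondecreasing above the cut, and it is zero on the cut.
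\end{proof}

\begin{lem}\label{l2}
Let $Y(t)\ge0$ be polynomially bounded and zero for $t<\eta$, with $Y(t)/t$ nondecreasing. Then, for real $0<l<m$,
\[
m^2\!\int_0^\infty\!\! dt\,Ye^{-mt}\le\frac{w(m\eta)}{w(l\eta)}\;l^2\!\int_0^\infty\!\! dt\,Ye^{-lt}.
\]
\end{lem}

\begin{proof}
Almost everywhere $Y(t)=t\,\nu([0,t])$, with a positive measure $\nu$ supported in $[\eta,\infty)$. The left side therefore equals $\int w(m\xi)\,d\nu(\xi)$, and likewise for $l$. The ratio $w(m\xi)/w(l\xi)$ decreases in $\xi$, since its logarithmic derivative is $l^2\xi/(1+l\xi)-m^2\xi/(1+m\xi)\le0$.
\end{proof}

\begin{proof}[\textit{Proof of Theorem \ref{t1}.}]
The inner gaps are closed, so $E(a\pi+N\theta)$ is analytic in the half strip $0<\re\theta<\pi$, $\im\theta>0$. As in Ref.~\cite{He}, we move the contour onto the vertical sides:
\begin{multline*}
\int_0^\pi\!d\theta\,\mathcal E e^{im\theta}
=i\int_0^\infty\!dt\,e^{-mt}\big[E(a\pi+iNt)\\
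-(-1)^mE(b\pi+iNt)\big].
\end{multline*}
The real part of this identity is
\begin{equation}
J_m=\frac1\pi\int_0^\infty\!dt\,e^{-mt}\left[y_a(Nt)-(-1)^my_b(Nt)\right].
\label{rep}
\end{equation}
The statements on signs follow, because $y_0=0$ and $y_b$ is not identically zero. Put $Y(t)=y_a(Nt)+y_b(Nt)$. Then $\pi|J_m|\le\int dt\,Ye^{-mt}$, with equality for odd $m$. Lemmas \ref{l1} and \ref{l2} give (\ref{main}).
\end{proof}

\section{$s$-$p$ resonance}
\label{resonance}

By Theorem~\ref{t1}, the analytic amplitudes of Ref.~\cite{GMPZ} obey $|J_s|=|J_p|\le|J_r|/4$. The MLWFs have different amplitudes, which depend on the Bloch functions as well as on the bands. Let $\tilde J$ be the modulus of their $s$-$p$ amplitude. Let $\tilde J_s$ and $\tilde J_p$ be their $s$-$s$ and $p$-$p$ amplitudes between adjacent cells.

\begin{thm}\label{t2}
Take the potential (\ref{pot}) with $\epsilon=V_0/16$ and any $V_0>0$. Then bands 2 and 3 touch and are separated from all other bands. Each of their MLWFs has overlap larger than $0.994$ with the corresponding analytic Wannier function. The amplitudes satisfy
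\begin{equation}
\tilde J\ge J_1\cos\tfrac38,\quad \tilde J_{s,p}=-J_2\pm\Delta,\quad |\Delta|\le\tfrac3{16}J_1,
\label{ml}
\end{equation}
with $\Delta$ given by Eq.~(\ref{delta}). Consequently
\begin{equation}
|\tilde J_s|,\ |\tilde J_p|<\tfrac8{17}\,\tilde J .
\label{817}
\end{equation}
\end{thm}

The band touching is known \cite{MW,DM,HV}. We recover it below because we need the accompanying eigenvectors. The rest of this section is the proof.

\subsection{A square root of the Hamiltonian}

Put $\alpha=V_0/8$. At resonance $H_0-4\alpha=A^\dagger A$, with $A=\partial_x+2\alpha\sin2x$. This is a self-isospectral supersymmetric Hamiltonian in the sense of Ref.~\cite{DF}; for the related Dirac operator see Ref.~\cite{DM2}.

Use the plane waves $e_n=e^{i(k+2n)x}/\sqrt\pi$, $n\in\mathbb Z$. Define $pe_n=(k+2n)e_n$, $\sigma e_n=(-1)^ne_n$, $Se_n=e_{n+1}$, and $Q=S-S^\dagger$. Let
\begin{equation}
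D(k)=\sigma(p-\alpha Q).
\end{equation}
Since $\sigma Q=-Q\sigma$ and $[p,Q]=2(S+S^\dagger)$,
\[
D^2=p^2-2\alpha(S+S^\dagger)-\alpha^2Q^2=H_0-4\alpha .
\]
The matrix $D$ is real, symmetric and tridiagonal, with
\[
D_{nn}=(-1)^n(k+2n),\qquad D_{n,n+1}=(-1)^n\alpha .
\]
Its spectrum is discrete. It is also simple, since two square summable solutions of the recurrence have zero Wronskian. The eigenvalues thus form analytic branches in $k$ that never cross.

Write $\lambda_n=\sqrt{E_n(k)-4\alpha}$. For $0<k<1$ the $\lambda_n$ are distinct. They are nonzero, because the only zero mode of $A$ is the periodic function $e^{\alpha\cos2x}$. By continuity in $\alpha$, the eigenvalues of $D$ keep the signs they have at $\alpha=0$, so they are
\[
\dots<-\lambda_4<-\lambda_3<\lambda_1<\lambda_2<\lambda_5<\dots
\]
Let $\mu_-$, $\mu_0$, $\mu_+$ be the branches that continue $-\lambda_3$, $\lambda_1$, $\lambda_2$. The zero mode gives $\mu_0(0)=0$. With $\Pi$ the reflection $n\to-n$,
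\begin{equation}
\Pi D(k)\Pi=-D(-k),\qquad S^\dagger D(k)S=-D(k+2).
\label{sym}
\end{equation}
The first relation shows that $\mu_0$ is odd and $\mu_-(k)=-\mu_+(-k)$. Hence $E_2(0)=E_3(0)$. Simplicity at $k=1$ shows that gaps 1 and 3 are open. The second relation maps $\mu_0(-1)$ to $-\mu_0(-1)=\mu_0(1)$ and reverses the order of the spectrum. Therefore $\mu_\pm(k+2)=-\mu_\mp(k)$.

Let $u(k)$ be a real, analytic, normalized eigenvector for $\mu_+$. Then $v(k)=\Pi u(-k)$ is one for $\mu_-$. The corresponding Bloch functions obey $v_k(x)=u_{-k}(-x)$. By (\ref{sym}), $u_{k+2}=s_1v_k$ and $v_{k+2}=s_2u_k$ with constant signs $s_{1,2}$. Setting $k=-1$ shows that $s_1$ and $s_2$ are the parities of $u_1(x)$ and $v_1(x)$.

At $k=1$ parity acts as $n\to-1-n$ and commutes with $D$. The even and odd sectors are half-line tridiagonal matrices. They differ only in their first diagonal entry, which is $1-\alpha$ and $1+\alpha$ respectively. Their eigenvalues therefore interlace, and parities alternate along the spectrum of $D(1)$. So $\mu_-$ and $\mu_+$ have the same parity. For small $\alpha$, $\mu_+(1)=1+\alpha+O(\alpha^2)$ belongs to the odd sector, and by simplicity it stays there. Thus
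\begin{equation}
u_{k+2}=-v_k,\qquad v_{k+2}=-u_k .
\label{per}
\end{equation}

\subsection{Maximally localized Wannier functions}

By (\ref{per}), $\chi_p=(u-v)/\sqrt2$ is periodic and $\chi_s=(u+v)/\sqrt2$ is antiperiodic under $k\to k+2$. Up to constant factors, the analytic Wannier functions of Ref.~\cite{GMPZ} are
\begin{equation}
\frac12\int_{-1}^1dk\,e^{-ikR}\chi_{k}(x),
\label{wan}
\end{equation}
with $R=j\pi$ for $\chi_p$ and $R=(j-\frac12)\pi$ for $\chi_s$.

The vectors are real, so the diagonal Berry connections vanish. The off-diagonal one is
\[
\beta(k)=\langle v|\partial_ku\rangle=\langle\chi_s|\partial_k\chi_p\rangle ,
\]
where the derivative acts on the coefficient vectors. The relation $v(k)=\Pi u(-k)$ makes $\beta$ even, and (\ref{per}) gives $\beta(k+2)=-\beta(k)$. Hence $\phi(k)=\int_0^k\beta$ is odd and $\phi(k+2)=-\phi(k)$. Define
\begin{equation}
\begin{aligned}
\tilde\chi_p&=\chi_p\cos\phi-\chi_s\sin\phi,\\
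\tilde\chi_s&=\chi_p\sin\phi+\chi_s\cos\phi .
\end{aligned}
\label{rot}
\end{equation}
These are again periodic and antiperiodic, respectively, and all their Berry connections vanish.

Let $\mathcal P$ be the projector on the two bands. An integration by parts shows that (\ref{wan}), built from $\tilde\chi_{p,s}$, is an eigenfunction of $\mathcal Px\mathcal P$ with eigenvalue $R$. In one dimension these eigenfunctions are the MLWFs \cite{Kivelson,MV}. The overlap of each with its analytic counterpart is $\int_0^1dk\cos\phi$.

Extend $\bar E$ and $f$ to $k<0$ as an even and an odd function. In the frame $(\tilde\chi_p,\tilde\chi_s)$ the Hamiltonian has diagonal elements $\bar E\pm f\sin2\phi$ and off-diagonal element $-f\cos2\phi$. Using (\ref{J12}), we obtain $\tilde J_{s,p}=-J_2\pm\Delta$ and
\begin{align}
\tilde J&=\left|\int_0^1dk\,f\cos2\phi\,\sin\frac{\pi k}2\right|,\label{Jt}\\
\Delta&=\int_0^1dk\,f\sin2\phi\,\cos\pi k .\label{delta}
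\end{align}

\subsection{Size of the mixing angle}

\begin{lem}\label{l3}
For all $\alpha>0$ and all $k$, $|\beta(k)|\le3/16$.
\end{lem}

\begin{proof}
It suffices to take $0<k<1$. Let $\Lambda=\lambda_2+\lambda_3$. From $\partial_kD=\sigma$ we get $\Lambda\beta=\langle v|\sigma|u\rangle$. From $[D,\sigma]=2\alpha Q$ we get $\Lambda^2\beta=-2\alpha\langle v|Q|u\rangle$. Since $\|Q\|=2$,
\begin{equation}
|\beta|\le\min\left(1/\Lambda,\ 4\alpha/\Lambda^2\right).
\label{beta}
\end{equation}

To bound $\Lambda$ from below we use a standard counting argument for operators with a gap. Let $B=\pm D$ and $I\subset\mathbb Z$. Suppose that the block of $B$ on $I$ has all eigenvalues but the lowest $\ge b_+$. Suppose also that the block on the complement is $\le b_-<b_+$. Then $B$ has at most one eigenvalue in $(b_-,b_+)$.

Indeed, put $c=(b_++b_-)/2$ and $r=(b_+-b_-)/2$. Two such eigenvalues would give a unit vector $z$, orthogonal to the lowest eigenvector of the first block, with $\|(B-c)z\|<r$. Let $\Gamma=1$ on $I$ and $\Gamma=-1$ elsewhere. The off-diagonal blocks cancel in $\re\langle\Gamma z|(B-c)z\rangle$, so this number is at least $r$, a contradiction.

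First take $B=D$ and $I=\{0,2,4,\dots\}\cup\{-1,-3,\dots\}$. The complementary block is diagonal and negative, so we may take $b_-=0$. The only coupled sites in $I$ are $-1$ and $0$. The eigenvalues on $I$ are thus $1\pm\sqrt{(1-k)^2+\alpha^2}$, $4+k$, $6-k,\dots$ As $0<\lambda_1<\lambda_2$,
\begin{equation}
\lambda_2\ge\min\left\{4+k,\ 1+\sqrt{(1-k)^2+\alpha^2}\right\}.
\label{lam2}
\end{equation}

Next take $B=-D$ and $I=\{0,1,3,5,\dots\}\cup\{-2,-4,\dots\}$. The complementary block is diagonal and at most $b_-=k-2$. The eigenvalues on $I$ are $1\pm\sqrt{(1+k)^2+\alpha^2}$, $4-k$, $6+k,\dots$ Since $|\partial_k\mu_0|\le\|\sigma\|=1$, we have $\lambda_1\le k$. So the eigenvalue $-\lambda_1$ of $B$ lies in $(b_-,0)$, and
\begin{equation}
\lambda_3\ge\min\left\{4-k,\ 1+\sqrt{(1+k)^2+\alpha^2}\right\}.
\label{lam3}
\end{equation}

We now add (\ref{lam2}) and (\ref{lam3}). The right side of (\ref{lam3}) is at least $2+k$, so $\Lambda\ge6$ if the first minimum is $4+k$. Otherwise $\Lambda\ge5-k+\alpha$ if the second minimum is $4-k$. In the remaining case convexity gives $\Lambda\ge2+2\sqrt{1+\alpha^2}$. Altogether,
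\[
\Lambda\ge\min\left\{6,\ 4+\alpha,\ 2+2\sqrt{1+\alpha^2}\right\}.
\]
For $\alpha\ge4/3$ this gives $\Lambda\ge16/3$, and (\ref{beta}) proves the claim. For $\alpha\le4/3$ the last entry is the smallest. Write $\alpha=2\tau/(1-\tau^2)$ with $0<\tau\le1/2$. Then
\[
|\beta|\le\frac{\alpha}{(1+\sqrt{1+\alpha^2})^2}=\frac{\tau(1-\tau^2)}2\le\frac3{16}.
\]
\end{proof}

\subsection{Tunneling amplitudes}

Lemma~\ref{l3} gives $|\phi(k)|\le3|k|/16$. The overlap is therefore at least $1-\frac16(\frac3{16})^2>0.994$. Since $f\ge0$ on $[0,1]$, Eqs.~(\ref{Jt}) and (\ref{J12}) give $\tilde J\ge J_1\cos\frac38$.

To estimate $\Delta$, put $g(k)=-\int_k^1dk'f\cos\pi k'$. The function $f$ increases on $[0,1]$, so $f(k')\cos\pi k'\le f(\frac12)\cos\pi k'$ there. Hence $g(k)\ge f(\frac12)\sin(\pi k)/\pi\ge0$. Integrating (\ref{delta}) by parts, with $\phi(0)=g(1)=0$, we find
\[
|\Delta|=\left|\int_0^1dk\,2\beta\,g\cos2\phi\right|\le\frac38\int_0^1dk\,g .
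\]
A second integration by parts and the series (\ref{fseries}) give
\begin{align*}
\int_0^1dk\,g&=-\int_0^1dk\,kf\cos\pi k\\
&=\frac4{\pi^2}\sum_{m\ \mathrm{odd}}J_m\left[\frac1{(m+2)^2}+\frac1{(m-2)^2}\right].
\end{align*}
All coefficients are positive. By Theorem~\ref{t1}, the sum is at most its value for $J_m=J_1/m^2$. That sequence corresponds to $f=\pi^2J_1k/4$, for which the integral equals $J_1/2$. Thus $|\Delta|\le3J_1/16$, which completes (\ref{ml}).

Finally, $|J_2|\le J_1/4$ and $\cos\frac38>1-\frac9{128}$, so
\[
\frac{|\tilde J_{s,p}|}{\tilde J}<\left(\frac14+\frac3{16}\right)\frac{128}{119}=\frac8{17}.
\]
This proves Theorem~\ref{t2}.

The numerical results of Ref.~\cite{GMPZ} show $\tilde J_s\ne\tilde J_p$ at resonance, whereas the analytic basis gives equal values. Equation~(\ref{ml}) identifies the splitting as $2\Delta$. It also shows that the \emph{average} of the two amplitudes equals the analytic value exactly.

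\section{Away from the resonance}
\label{away}

Let $V$ again be arbitrary. Consider bands $a+1$ and $a+2$, separated by a gap with $h=h_{a+1}>0$, and put $\bar h=\min(h_a,h_{a+2})$. In the single-band picture they form two decoupled chains, and Theorem~\ref{t1} applies to each. We now treat them as a composite pair.

For $|z|\le\pi$ let $E_\pm(z)=E((a+1)\pi\pm|z|)$. Let $\psi_\pm$ be the corresponding Bloch functions, with Bloch factor $(-1)^{a+1}e^{iz}$. Choose $\psi_+$ periodic and $\psi_-$ antiperiodic in $z$. We mix them with the angle
\begin{equation}
\tan\Theta=\frac{\sin(z/2)}{\sinh(h/2)},\qquad|\Theta|<\frac\pi2,
\label{angle}
\end{equation}
which is that of a staggered nearest neighbor chain \cite{RM} with the same branch point:
\begin{align*}
\chi_A&=\psi_+\cos\tfrac\Theta2-\psi_-\sin\tfrac\Theta2,\\
\chi_B&=\psi_+\sin\tfrac\Theta2+\psi_-\cos\tfrac\Theta2 .
\end{align*}
The Fourier transforms of $\chi_A$ at integer sites and of $\chi_B$ at half-integer sites form an orthonormal Wannier basis. It is exponentially localized if the outer gaps are open and the phases of $\psi_\pm$ are analytic.

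Write $\bar E=(E_++E_-)/2$ and $f=(E_+-E_-)/2$. The nearest and next-nearest neighbor amplitudes do not depend on the phases of $\psi_\pm$. Up to gauge factors they are
\begin{equation}
\begin{aligned}
J&=\frac1\pi\int_0^\pi dz\,f\sin\Theta\,\sin\frac z2,\\
J_{A,B}&=-\frac1\pi\int_0^\pi dz\,(\bar E\pm f\cos\Theta)\cos z .
\end{aligned}
\label{JAB}
\end{equation}
Setting $h=0$ gives back the resonant amplitudes (\ref{J12}), and $\Theta=0$ gives the single-band ones.

\begin{thm}\label{t3}
With $\rho=\sinh(h/2)/\cosh(\bar h/2)$,
\begin{equation}
\frac{|J_{A,B}|}{J}\le\left(\rho+\sqrt{1+\rho^2}\right)\frac{1+\bar h}{4+2\bar h}\,e^{-\bar h/2}
<\frac12\,e^{(h-\bar h)/2}.
\label{off}
\end{equation}
\end{thm}

\begin{proof}
We work in the half strip $|\re z|<\pi$, $\im z>0$, cut along $[0,ih]$. There $F(z)=E((a+1)\pi+z)$ is analytic, and so is
\[
\ell(z)=\sqrt{\sinh^2(h/2)+\sin^2(z/2)} .
\]
We take $\ell>0$ on $(0,\pi)$. Passing around the simple zero of $\ell^2$ at $ih$ gives $\ell<0$ on $(-\pi,0)$. With $c=\sinh(h/2)/\ell$ and $s=\sin(z/2)/\ell$, Eq.~(\ref{JAB}) becomes
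\begin{align*}
J&=\frac1{2\pi}\im\int_{-\pi}^\pi dz\,Fs\,e^{iz/2},\\
J_{A,B}&=-\frac1{2\pi}\re\int_{-\pi}^\pi dz\,F(1\pm c)\,e^{iz}.
\end{align*}
Push the contours upward. The singularity at the tip of the cut is integrable. On the cut, $F$, $c$ and the exponentials are real, while $s$ and $dz$ are imaginary. So the cut contributes to neither amplitude.

On the sides $z=\pm\pi+i\kappa$ we have $c=\pm c_\kappa$ and $s=s_\kappa$, where
\[
s_\kappa=\frac1{\sqrt{1+\rho_\kappa^2}},\quad c_\kappa=\rho_\kappa s_\kappa,\quad
\rho_\kappa=\frac{\sinh(h/2)}{\cosh(\kappa/2)} .
\]
Putting $Y=(y_a+y_{a+2})s_\kappa$, we obtain
\begin{align*}
J&=\int_0^\infty\frac{d\kappa}{2\pi}\,Ye^{-\kappa/2},\\
J_{A,B}&=\int_0^\infty\frac{d\kappa}{2\pi}\left[(1\pm c_\kappa)y_{a+2}-(1\mp c_\kappa)y_a\right]e^{-\kappa}.
\end{align*}
The integrands vanish for $\kappa<\bar h$. For $\kappa\ge\bar h$,
\[
\frac{1+c_\kappa}{s_\kappa}=\rho_\kappa+\sqrt{1+\rho_\kappa^2}\le\rho+\sqrt{1+\rho^2}.
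\]
Hence $2\pi|J_{A,B}|\le(\rho+\sqrt{1+\rho^2})\int d\kappa\,Ye^{-\kappa}$. Since $s_\kappa$ increases, $Y/\kappa$ is nondecreasing by Lemma~\ref{l1}. Lemma~\ref{l2} with $l=1/2$, $m=1$ and $\eta=\bar h$ gives the first inequality in (\ref{off}). The second follows from $\rho\le\sinh(h/2)$.
\end{proof}

The ratio is thus below $1/2$ whenever $h\le\bar h$. This is the case in which the inner gap sets the decay length of both single-band Wannier functions \cite{Kohn}, so that mixing the two bands is most natural.

\section{Discussion}

The dispersion $-2J_1\cos\theta-2J_2\cos2\theta$ acquires additional extrema exactly when $|J_2|>J_1/4$. By Theorem~\ref{t1}, the $J_1$-$J_2$ model obtained from an isolated band, or from touching bands in the basis of Sec.~\ref{model}, never passes this threshold. This holds whatever the number, phases and intensities of the lattice harmonics. For the lowest band $J_2$ always has the frustrating sign, so the obstacle is its size alone. The factor $w(m\eta)/w(\eta)$ in (\ref{main}) shows how opening the outer gaps suppresses it further.

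For the resonant $s$-$p$ superlattice, Theorem~\ref{t2} establishes at every depth two observations made in Ref.~\cite{GMPZ} at $V_0=32$. The analytic Wannier functions are close to the MLWFs, and the MLWFs do not reach the Majumdar-Ghosh ratio. We do not claim that the constant $8/17$ is optimal. Off resonance, our bound concerns the explicit basis (\ref{angle}), and a corresponding bound for the MLWFs remains open.

All these results refer to the single-particle amplitudes of a static, strictly one-dimensional potential. Zig-zag geometries, periodic driving and interaction-induced tunneling lie outside their scope, and remain possible routes to stronger frustration.

\end{document}
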